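# A short proof of the local convergence of random planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler proved that the uniform connected planar graph on $n$ labelled vertices has a quenched local limit. We give a short proof, which also shows that deviations from the limit are exponentially unlikely. We deduce the theorem from a law of large numbers for additive graph parameters that change by a bounded amount when two vertices are identified. The proof uses no singularity analysis, no condensation theorem and no previously known local limit.

## 1. Introduction

Let $P_n$ be uniform among the connected simple planar graphs on $\{1,\dots,n\}$, and let $u_n$ be a uniform vertex of $P_n$. The local distance between two rooted, connected, locally finite graphs is $1/(1+r)$, where $r$ is the supremum of the radii at which their rooted balls are isomorphic. Let $d_{\rm P}$ be the associated Prokhorov distance. The conditional law of $(P_n,u_n)$ given $P_n$ is
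$$\mu_n=\frac1n\sum_{u=1}^n\delta_{(P_n,u)}.$$

**Theorem 1.** *There is a random infinite rooted planar graph $\hat P$ with the following property. For every $\varepsilon>0$ there are $C,\delta>0$ such that, for all $n$,*
$$\mathbb P\big(d_{\rm P}(\mu_n,\mathcal L(\hat P))>\varepsilon\big)\le Ce^{-\delta n}.$$
*In particular, $\mu_n\to\mathcal L(\hat P)$ in probability and $(P_n,u_n)\to\hat P$ in distribution.*

The last sentence is the main theorem of Stufler [16, Theorem 1.1].

We derive Theorem 1 from a more general statement. Planar graphs are always simple, but other graphs may have loops and multiple edges. An *edit* is one of the following operations or its inverse:

- adding an isolated vertex;
- adding an edge;
- identifying two vertices, keeping all edges.

A real isomorphism invariant $F$ of finite graphs is *tame* if it is additive over disjoint unions and one edit changes it by at most a constant. For additive $F$ it suffices to check identifications, since adding an edge amounts to adding a disjoint edge and making two identifications.

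The numbers $v(G)$ of vertices and $e(G)$ of edges are tame. So are the matching number and, as we shall see, suitable neighbourhood counts. Every tame $F$ satisfies $|F|\le C(v+e)$.

**Theorem 2.** *For every tame $F$ there is a constant $c_F$ such that, for every $\varepsilon>0$, the probability $\mathbb P(|F(P_n)-c_Fn|>\varepsilon n)$ decays exponentially in $n$.*

### Previous work

The limiting degree distribution of $P_n$ was found by Drmota, Giménez and Noy [6] and by Panagiotou and Steger [15]. Addario-Berry [1] proved distributional local convergence of uniform 3-connected maps.

To my knowledge, [16] contains the only earlier proof of local convergence of $P_n$. It starts from a quenched local limit for weighted planar maps [17]. It passes this limit down through a sequence of cores of maps, and then up through a sequence of cores of graphs. This requires singular expansions, subcriticality computations, condensation theorems for trees, Gibbs partitions, stable local limit theorems for the core sizes, and results from [3, 10].

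The paper [16] also describes the structure of $\hat P$ and treats 2-connected models. We do not reprove those additional results.

### What is new

The new results are Theorem 2 and the exponential bound in Theorem 1. The proof is a single upward pass, from binary trees to 3-connected, 2-connected and connected graphs. Two observations make it short.

1. Detaching a subgraph that is glued along one or two vertices changes a tame parameter by $O(1)$, however large the subgraph is. So we never follow a ball through the decomposition.
2. Exponential bounds survive conditioning on an event of probability $e^{-o(n)}$. So we can work with unconditioned Boltzmann graphs until the last step. We never need to know whether a branching process is critical, or whether a giant core exists.

We use the following inputs, each stated where it is needed:

- the classical decompositions of graphs by connectivity, with Whitney's theorem;
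- the encoding of 3-connected maps by binary trees, due to Fusy, Poulalhon and Schaeffer [9];
- an exponential upper bound on the number of planar maps;
- the bounded differences inequality.

Several ideas are borrowed. Transferring concentration through Boltzmann samplers appears in [5, 15], and sums over fringe subtrees in [2, 11]. The corner labels of Section 4 are a variant of those in [1], and a hexagon is filled with a fixed pattern in [7]. The supermultiplicativity, vertex-splitting and tightness arguments are in the spirit of [14], [13] and [4], respectively.

Throughout, $C$ denotes a positive constant that may change from line to line.

## 2. Linearity up to exponential tails

A random variable $Z$ is *light* if $\mathbb Ee^{\theta|Z|}<\infty$ for some $\theta>0$. Write $Y\preceq Y'$ if $(Y-Y')_+$ is light. A finite sum of light variables is light, whatever their dependence. Hence $\preceq$ is transitive, and such inequalities can be added and multiplied by positive constants.

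For a random integer $N\ge0$, write
$$Y=\mathbf o(N)\quad\text{if}\quad |Y|\preceq\varepsilon N\ \text{ for every }\varepsilon>0.$$
We say that $Y$ is *linear in $N$* if $Y=cN+\mathbf o(N)$ for a constant $c$. These are properties of a single pair $(Y,N)$, not of a sequence.

We will use the following fact:
$$g\preceq0\ \text{ and }\ \mathbb Eg<0\quad\Longrightarrow\quad \mathbb Ee^{\theta g}\le1\ \text{ for some }\theta>0.\tag{1}$$
It holds by monotone convergence, since $(e^{\theta g}-1)/\theta$ decreases to $g$ as $\theta\downarrow0$.

**Lemma 3.**

(a) *Suppose $|Y|\le CN$. Then $Y=\mathbf o(N)$ if and only if, for every $\varepsilon>0$, $\mathbb P(N=n,\,|Y|>\varepsilon n)$ decays exponentially in $n$.*

(b) *If for every $\varepsilon>0$ there is $c_\varepsilon$ with $|Y-c_\varepsilon N|\preceq\varepsilon N$, then $Y$ is linear in $N$.*

(c) *If $Y$ and $N'\ge0$ are linear in $N$, and $N\preceq CN'$, then $Y$ is linear in $N'$.*

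(d) *If $Z_1,Z_2,\dots$ are i.i.d., light and independent of $N$, then $\sum_{i\le N}Z_i=N\,\mathbb EZ_1+\mathbf o(N)$. In particular, the sum is light if $N$ is.*

*Proof.* (a) On the stated event, $|Y|-\varepsilon N/2>\varepsilon n/2$. This gives the forward implication. Conversely, exponential decay and $|Y|\le CN$ imply that $|Y|\mathbf 1_{\{|Y|>\varepsilon N\}}$ is light.

(b), (c) If $N$ is light, then so is $Y$, and both claims hold with slope $0$. Otherwise $sN\preceq tN$ forces $s\le t$. In (b) we obtain $|c_\varepsilon-c_\eta|\le\varepsilon+\eta$, so $c=\lim_{\varepsilon\to0}c_\varepsilon$ exists and $|Y-cN|\preceq2\varepsilon N$. In (c), write $Y=cN+\mathbf o(N)$ and $N'=c'N+\mathbf o(N)$. Then $c'\ge1/C$, and $Y-(c/c')N'$ is $\mathbf o(N)$, hence $\mathbf o(N')$.

(d) Apply (1) to $g_i=\pm(Z_i-\mathbb EZ_1)-\varepsilon$. Conditioning on $N$ gives $\mathbb E\exp(\theta\sum_{i\le N}g_i)\le1$. ∎

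In a *marked Galton–Watson tree*, the nodes receive i.i.d. marks from a countable set, and the mark of a node determines its number of children. Write $T_u$ for the marked subtree of $T$ rooted at $u$. The *height* $h(T)$ is the number of generations of $T$. A function of a marked tree is *local* if, for some $L$, it depends only on the marks in the first $L$ generations.

**Lemma 4.** *Let $\mathcal T$ be an almost surely finite marked Galton–Watson tree with $N$ nodes. If $g$ is local, $g(\mathcal T)\preceq0$ and $m>\mathbb Eg(\mathcal T)$, then*
$$\sum_{u\in\mathcal T}g(\mathcal T_u)\preceq mN.$$
*In particular, for bounded local $g$ the sum equals $N\,\mathbb Eg(\mathcal T)+\mathbf o(N)$.*

*Proof.* Replacing $g$ by $g-m$, assume $m=0$, and take $\theta$ from (1). Suppose $g$ depends on $L$ generations. For $0\le j<L$, let $S_{j,k}$ be the part of the sum coming from depths $j,j+L,\dots,j+(k-1)L$.

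The variable $S_{j,k}$ is determined by the marks at depths less than $j+kL$. Given those marks, the subtrees rooted at depth $j+kL$ are independent copies of $\mathcal T$. Therefore
$$\mathbb Ee^{\theta S_{j,k+1}}\le\mathbb Ee^{\theta S_{j,k}}\le\dots\le1.$$
By Fatou's lemma, $S_{j,\infty}\preceq0$. Now sum over $j$. For the last assertion, apply the result to $g$ and to $-g$. ∎

## 3. Self-averaging graphs

A random finite planar graph $X$ is *self-averaging* if $F(X)$ is linear in $v(X)$ for every tame $F$. Roots and other decorations are ignored when evaluating $F$. By Lemma 3(c), it suffices to show that every tame $F(X)$ is linear in some fixed $N\preceq Cv(X)$.

**Lemma 5.** *Let $Y$ be self-averaging. A random planar graph $X$ is self-averaging in each of the following cases.*

(a) *$\mathbb P(X\cong G)\le C\,\mathbb P(Y\cong G)$ for all $G$. This includes conditioning $Y$ on an event of positive probability.*

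(b) *$X$ is obtained by a light number of edits from $Y_1\sqcup\dots\sqcup Y_J$. Here the $Y_i$ are independent copies of $Y$, and $J$ is light and independent of them.*

*Proof.* Part (a) is immediate. For (b), subtract a multiple of $v$ from $F$ so that $F(Y)=\mathbf o(v(Y))$. Apply Lemma 3(d) to $Z_i=(|F(Y_i)|-\varepsilon v(Y_i))_+$ to get the middle inequality in
$$|F(X)|\preceq\sum_{i\le J}|F(Y_i)|\preceq\varepsilon\sum_{i\le J}v(Y_i)\preceq\varepsilon v(X).\qquad∎$$

We now treat two kinds of substitution together.

- **Vertex case.** An *insert* is a connected graph with one distinguished vertex, its pole. A *slot* is a vertex. Insertion identifies the pole with the slot. The *trivial insert* is a single vertex.
- **Edge case.** An insert is a connected graph with two distinct, ordered poles. A slot is an oriented edge. Insertion deletes that edge and identifies its ends with the poles. The trivial insert is a single edge. We require the law of a random insert to be invariant under exchanging the poles, so the orientation of slots will not matter.

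A *frame* is a connected planar graph $A$ in which all but at most one of the vertices (respectively, edges) are slots. Number the slots $1,\dots,\xi$, and write $A[X_1,\dots,X_\xi]$ for the result of inserting $X_i$ in slot $i$. For tame $F$, define the *toll*
$$\phi=F(A[X_1,\dots,X_\xi])-\sum_{i\le\xi}F(X_i).$$

The graphs $A[\dots,X_i,\dots]$ and $A[\dots,\text{trivial},\dots]\sqcup X_i$ differ by at most three edits. So there is a constant $C_0$, depending only on $F$, such that
$$\text{replacing one insert by the trivial insert changes }\phi\text{ by at most }C_0.\tag{2}$$
The definition of $\phi$ and the bound (2) apply equally to any graph with slots.

**Lemma 6 (substitution).** *Let $A$ be a self-averaging random frame, and let the $X_i$ be i.i.d. inserts independent of $A$. Then $\phi$ is linear in $\xi$.*

*Consequently, a connected self-averaging graph remains self-averaging when its edges are independently replaced by paths with i.i.d. light positive lengths.*

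*Proof.* The bounded differences inequality [12] says the following. If a function of $k$ independent variables changes by at most $b$ when one variable is changed, then it deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/(kb^2))$. By (2), this applies to $\phi$ given $A$, with $b=2C_0$. Also $|\phi-\mathbb E[\phi\mid A]|\le2C_0\xi$. Lemma 3(a) therefore gives
$$\phi=\mathbb E[\phi\mid A]+\mathbf o(\xi).$$

For any graph $G$, let $\bar F(G)$ be the expected toll when every vertex (respectively, edge) of $G$ receives an independent copy of $X_1$. By (2), $\bar F$ is finite and $\mathbb E[\phi\mid A]=\bar F(A)+O(1)$.

We claim that $\bar F$ is tame. It is clearly additive. Let $G'$ arise from $G$ by identifying two vertices. In the edge case, use the same inserts in both graphs; the results then differ by one identification. In the vertex case the same holds once we make the inserts at the two vertices, and at their image, trivial. By (2), this changes the tolls by $O(1)$. This proves the claim.

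Thus $\bar F(A)$ is linear in $v(A)$. Now $\xi$ is within $1$ of $v(A)$ in the vertex case, and within $1$ of $e(A)\ge v(A)-1$ in the edge case. By Lemma 3(c), $\bar F(A)$ is linear in $\xi$, and hence so is $\phi$.

If the inserts are paths of light length, then $\sum_{i\le\xi} F(X_i)$ is also linear in $\xi$, by Lemma 3(d). So $F(A[X_1,\dots,X_\xi])$ is linear in $\xi$, and $\xi\le3v(A[X_1,\dots,X_\xi])$. This gives the last assertion. ∎

The next lemma handles both the decomposition at cut vertices and the decomposition at 2-cuts. In it, the frame has poles of its own, which become the poles of $A[X_1,\dots,X_\xi]$.

**Lemma 7 (recursion).** *Let $X$ be a random planar insert and $A$ a self-averaging random frame such that*
$$X\overset d=A[X_1,\dots,X_\xi],$$
*where the $X_i$ are independent copies of $X$, independent of $A$. In the vertex case, assume that the slots are the non-pole vertices. In the edge case, assume that $A$ never consists of a single slot edge. Then $X$ is self-averaging.*

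*Proof.* Let $\mathcal T$ be the Galton–Watson tree whose marks are copies of $A$, with one child for each slot. When $\mathcal T$ is finite, substitution from the leaves upwards produces an insert $G(\mathcal T)$.

Under our assumptions, each insert has fewer edges than the graph resulting from the substitution. Induction on $e(G)$ therefore gives
$$\mathbb P(\mathcal T\text{ is finite},\ G(\mathcal T)\cong G)=\mathbb P(X\cong G)$$
for every insert $G$. Summing over $G$ shows that $\mathcal T$ is almost surely finite. Thus $\mathbb E\xi\le1$, and we may take $X=G(\mathcal T)$.

Let $N$ be the number of nodes of $\mathcal T$. By induction, $N=v(X)$ in the vertex case and $N\le2e(X)-1$ in the edge case. So it suffices to show that $F(X)$ is linear in $N$.

Let $\phi(\mathcal T)$ be the toll at the root. By Lemma 6 there is a constant $a$ such that $\psi:=\phi-a\xi$ is $\mathbf o(\xi)$. In particular, $\psi$ is integrable. The tolls telescope, and the numbers of children sum to $N-1$, so
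$$F(X)=a(N-1)+\sum_{u\in\mathcal T}\psi(\mathcal T_u).\tag{3}$$

Fix $\varepsilon>0$. Choose $L$ so that $p=\mathbb P(h(\mathcal T)>L)$ satisfies $2C_0p<\varepsilon$. Let $b$ count the children of the root whose subtrees have height greater than $L$. By Lemma 3(d), $b=p\xi+\mathbf o(\xi)$.

Define $\psi'$ like $\psi$, but with the inserts of these $b$ children made trivial. Both $\psi'$ and $b$ are local, and $|\psi-\psi'|\le C_0b$ by (2). Hence the local function $g=\psi'+C_0b-\varepsilon\xi$ satisfies
$$\psi-\varepsilon\xi\ \le\ g\ \le\ \psi+2C_0b-\varepsilon\xi.$$
The upper bound shows that $g\preceq0$ and $\mathbb Eg\le\mathbb E\psi$. The lower bound and Lemma 4 then give
$$\sum_u\psi(\mathcal T_u)\le\varepsilon N+\sum_ug(\mathcal T_u)\preceq(\mathbb E\psi+2\varepsilon)N.$$
The same argument applies to $-F$ and $-\psi$. By (3), $F(X)=(a+\mathbb E\psi)N+\mathbf o(N)$. ∎

## 4. Three-connected maps

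In this section, $M$ ranges over 3-connected planar maps rooted at an oriented edge, and $f(M)$ is the number of faces.

**Proposition 8.** *Let $x,z>0$ satisfy $\sum_Mx^{v(M)}z^{e(M)}<\infty$. The random map $\mathsf M$ chosen with probability proportional to these weights is self-averaging.*

We first recall the encoding. A *dissection* is a plane map whose outer face is a hexagon and whose inner faces are quadrangles. A dissection or a quadrangulation is *irreducible* if it has at least four faces and every 4-cycle bounds a face. Such maps are simple.

A *binary tree* is an unrooted plane tree with dangling half-edges, called *stems*, in which every node has degree three, counting stems. With $n\ge1$ nodes, it has $n-1$ edges and $n+2$ stems. We give all trees, dissections and quadrangulations a proper black and white colouring.

**Angular bijection** [9, Theorem 3.1]. Join the two black vertices in each face. This is a bijection from rooted irreducible quadrangulations with black root vertex to rooted 3-connected maps. Black vertices become vertices, and white vertices become faces.

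**Closure bijection** [9, Theorem 1.1 and Section 4.1]. Walk counterclockwise around a binary tree. Whenever a stem is immediately followed by three edge sides, attach it to the far end of the third. This creates a quadrangle and turns the stem into an edge. When no such *local closure* remains, attach the remaining stems to a surrounding hexagon so that all inner faces are quadrangles. This is a bijection from binary trees to unrooted irreducible dissections. The nodes become the inner vertices.

*Proof of Proposition 8.*

**Step 1: comparison with a Galton–Watson tree.** Put $\alpha=xz$ and $\beta=z$. By Euler's formula, the weight of $M$ is $z^{-2}\alpha^{v(M)}\beta^{f(M)}$. Give a tree with $i$ black and $j$ white nodes the weight $\alpha^i\beta^j$.

We first show that binary trees have finite total weight. The hexagon of an irreducible dissection has no chord, since a chord would force there to be only three faces. Surround the hexagon by a second hexagon and join corresponding vertices by six spokes. Then add a long diagonal outside the new hexagon, and take it as the root edge.

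The result is an irreducible quadrangulation. Indeed, a 4-cycle without spokes lies in the old dissection or in the new hexagon with its diagonal, so it bounds a face. Any other 4-cycle uses exactly two spokes. These are consecutive, because the old hexagon has no chord, so this cycle also bounds a face.

We have thus injected the trees with parameters $(i,j)$ into the maps with $i+6$ vertices and $j+6$ faces. So the total weight of binary trees is finite.

A *planted* tree has a distinguished stem, whose node is the root. Let $W_\bullet$ and $W_\circ$ be the total weights of planted trees with black and white root, computed with node weights $\lambda\alpha$ and $\lambda\beta$. A tree has at most $i+j+2$ plantings, so both are finite for $\lambda<1$. They satisfy
$$W_\bullet=\lambda\alpha(1+W_\circ)^2,\qquad W_\circ=\lambda\beta(1+W_\bullet)^2.$$
Hence $W_\bullet\ge\lambda^2\alpha\beta W_\bullet^2$, that is, $W_\bullet\le1/(\lambda^2\alpha\beta)$. By monotone convergence, $W_\bullet$ is finite at $\lambda=1$.

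Let $\mathcal T$ be a planted tree with black root, chosen with probability proportional to its weight. Its black nodes form an almost surely finite marked Galton–Watson tree. The mark of a black node records the next two levels of the binary tree, and its offspring are its black grandchildren, of which there are at most four. From now on, heights count black generations.

Given $M$, delete the root edge of its quadrangulation. This gives an irreducible dissection, and each dissection arises from at most three maps. The corresponding tree has $i=v(M)-3$ black and $j=f(M)-3$ white nodes. Since $f\le2v-4$, the number of stems at black nodes is
$$3i-(i+j-1)=2v(M)-f(M)-2>0.$$
Plant the tree at one of them, and call the result $\tau(M)$. Comparing weights gives
$$\mathbb P(\tau(\mathsf M)=T)\le C\,\mathbb P(\mathcal T=T)\quad\text{for all }T.\tag{4}$$
So every relation $\preceq$ between functions of $\mathcal T$ also holds for $\tau(\mathsf M)$.

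**Step 2: reading the edges from the tree.** Walk repeatedly around the tree and label the successive corners by integers. Add $2$ when passing a stem, and subtract $1$ when following an edge side. The parity of a label determines the colour of its node.

Let $s$ be a stem, and let $\ell$ be the label of the corner just after it. For $j=0,1,2,3$, search forward from that corner, inclusive, for the first corner labelled $\ell-j$. Let $s_j$ be its node, and put $s_j=\infty$ if there is no such corner.

We claim that the inner faces of the closure are the quadrangles $s_0s_1s_2s_3$, one for each stem, where $\infty$ stands for some vertex of the hexagon.

A local closure replaces five consecutive outer corners, labelled
$$t,\quad t+2,\quad t+1,\quad t,\quad t-1,$$
by the first and the last. No search from another stem starts at one of the three erased corners. No such search ends there either, because downward steps have size one, so a search can end only at a label lower than all those it has passed. Hence the $s_j$ of a remaining stem can be computed on the current outer contour at any stage.

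This proves the claim for a stem that is closed locally, since at that moment it is followed by three edge sides. When no local closure remains, each stem $s$ is followed by some number $k\le2$ of edge sides before the next stem. The labels after $s$ then never fall below $\ell-k$. So $s_j=\infty$ exactly for $j>k$, and the face following $s$ consists of $s_0,\dots,s_k$ and vertices of the hexagon. The claim follows.

Consequently, $M$ is within $O(1)$ edits of the following graph $M^*$. Its vertices are $\infty$ and the black nodes of $\tau(M)$. Each stem $s$ contributes one edge: $s_0s_2$ if $s_0$ is black, and $s_1s_3$ otherwise. To obtain $M^*$ from $M$, delete the two edges coming from the faces that were merged into the hexagon, and identify the three black vertices of the hexagon.

**Step 3: cutting the tree.** Follow the contour of a planted tree with $n$ nodes from the first to the last corner of its root. The label rises by $2(n+1)-2(n-1)=4$. Going down an edge, around a subtree and back therefore raises the label by $2$, just as a stem does. So the corners of a node have labels $t,t+2,t+4$, and the first corner of a child has label $t\pm1$. Thus the labels on a black-rooted planted tree $T'$ lie in an interval of length $O(h(T'))$.

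Define a graph $\Gamma(T')$ by applying the edge rule of Step 2 to the non-root stems of $T'$, searching only until the end of its contour. If a search for the label $t$ fails, use an extra vertex $\partial_t$ as the endpoint. The same extra vertex is used for all failed searches for $t$. The vertices of $\Gamma(T')$ are the black nodes of $T'$ and these $O(h(T'))$ extra vertices.

Now let $T$ be a black-rooted planted tree with $N$ black nodes. For $L\ge1$, let $N_L$ count the black nodes $u$ with $h(T_u)>L$. Let $T_1,\dots,T_k$ be the maximal subtrees $T_u$ with $u$ black and $h(T_u)\le L$, and put
$$\Sigma_L=\sum_{i\le k}F(\Gamma(T_i)).$$
We have $k\le1+4N_L$. Similarly, at most $1+4N_L$ stems of $T$ are not used in the graphs $\Gamma(T_i)$.

When $T=\tau(M)$, we obtain $M^*$ from $\bigsqcup_i\Gamma(T_i)$ as follows.

1. Add $\infty$ and the $N_L$ missing black nodes.
2. Identify each extra vertex with its true endpoint. This is possible because all searches for a given label that fail in $T_i$ continue from the same corner, and so have the same outcome in $T$.
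3. Add the edges of the unused stems.

This takes $O(1+N_L+\sum_ih(T_i))$ edits.

For any $m\ge1$, a longest line of descent in $T_i$ contains at least $h(T_i)-m$ nodes counted by $N_m$. Hence $\sum_ih(T_i)\le mk+N_m$. We conclude that
$$|F(M)-\Sigma_L|\le C_1(m+mN_L+N_m),\tag{5}$$
where $C_1$ depends only on $F$.

**Step 4: averaging.** The count $N_L$ is a sum over black nodes of a bounded local function. So is $\Sigma_L$, up to a bounded error when $h(T)\le L$: assign each term $F(\Gamma(T_i))$ to the black grandparent of the root of $T_i$.

Put $p_L=\mathbb P(h(\mathcal T)>L)$, which tends to $0$. By Lemma 4 and (4), there are constants $c_L$ such that, for $T=\tau(\mathsf M)$,
$$N_L=p_LN+\mathbf o(N),\qquad\Sigma_L=c_LN+\mathbf o(N).$$
Given $\varepsilon>0$, choose first $m$ and then $L$ so that $C_1(mp_L+p_m)<\varepsilon$. Then (5) gives $|F(\mathsf M)-c_LN|\preceq\varepsilon N$. By Lemma 3(b), $F(\mathsf M)$ is linear in $N=v(\mathsf M)-3$. ∎

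## 5. Proof of Theorem 2

The *Boltzmann law* with parameter $t$ on a labelled class gives an object with $n$ labelled vertices probability proportional to $t^n/n!$. It exists whenever the exponential generating function is finite at $t$.

We use the standard rules for these laws [8, Section 3], which follow by multiplying weights.

- The factors of a product are independent Boltzmann objects.
- A set consists of a Poisson number of independent Boltzmann objects. The mean is the value of their generating function.
- In a substitution, the frame is Boltzmann, with each slot weighted by the generating function of the inserts. Given the frame, the inserts are independent Boltzmann objects.

### The Boltzmann connected graph

Let $a_n$ count the connected planar graphs on $\{1,\dots,n\}$, and put $r_n=a_n/(n-1)!$. Then $R(t)=\sum_n r_nt^n$ is the exponential generating function of vertex-rooted connected planar graphs.

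Joining the roots of two such graphs gives a connected planar graph with a marked oriented bridge. A graph has fewer bridges than vertices, so $r_mr_n\le2r_{m+n}$. Moreover, $r_n$ is at most the number of rooted planar maps with at most $3n$ edges, which is at most $C^n$ [18]. Fekete's lemma, applied to $r_n/2$, gives
$$r_n^{1/n}\to1/\rho\quad\text{for some }\rho\in(0,\infty).\tag{6}$$

A *block* is a 2-connected planar graph or a single edge. Let $B$ be the generating function of blocks with one unlabelled root vertex. A rooted connected graph consists of a set of blocks glued at the root, with a rooted connected graph inserted at each of their other vertices. Hence
$$R(t)=t\exp B(R(t)).$$
Since $B(y)\ge y$, we have $R(t)\ge tR(t)^2/2$, and so $R(t)\le2/t$ for $0<t<\rho$. By monotone convergence,
$$x:=R(\rho)<\infty\quad\text{and}\quad B(x)<\infty.$$
Let $\mathsf R$ be the Boltzmann rooted connected planar graph with parameter $\rho$. Let $\mathsf B$ be the Boltzmann rooted block with parameter $x$.

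### Networks

A *network* is a connected simple graph with two ordered, unlabelled poles whose *completion* is a block. The completion is obtained by adding the edge between the poles if it is absent.

An isomorphism class $G$ of blocks contributes $v(G)x^{v(G)-1}/|\mathrm{Aut}\,G|$ to $B(x)$. The networks with completion $G$ have total weight between one and two times $2e(G)x^{v(G)-2}/|\mathrm{Aut}\,G|$. Since $v/2\le e\le3v$, these two weights agree up to constant factors. So the Boltzmann network $\mathsf D$ with parameter $x$ exists, and
$$\mathbb P(\mathsf B\cong G)\le C\,\mathbb P(\text{the completion of }\mathsf D\text{ is isomorphic to }G).\tag{7}$$

The classical decomposition of networks, due to Trakhtenbrot and Tutte, is as follows (see [19, 3, 8]).

- Every network is uniquely a series composition of $k\ge1$ non-series networks. It is a *series network* if $k\ge2$.
- Every network is uniquely a parallel composition of a nonempty set consisting of at most one single edge and any number of series networks and $h$-networks.
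- An *$h$-network* arises, uniquely, from a 3-connected planar graph with a marked oriented edge. One deletes that edge, takes its ends as poles, and replaces every other edge by a network.

Let $D,K,S,H$ be the total weights at $x$ of all networks, non-series networks, series networks and $h$-networks. They are finite, since $D$ is. By Whitney's theorem, a 3-connected planar graph has exactly two embeddings in the oriented sphere. Thus
$$D=\sum_{k\ge1}x^{k-1}K^k,\qquad H=\frac12\sum_Mx^{v(M)-2}D^{e(M)-1}.$$
In particular, $q:=xK<1$, and Proposition 8 applies with $z=D$. Let $\mathsf M$ be the resulting self-averaging map.

### From 3-connected to connected graphs

**Subdivided maps.** Delete the root edge of $\mathsf M$ and take its ends as poles. Replace each other edge independently by a path, of length $k\ge1$ with probability proportional to $q^k$. The resulting network $\mathsf O$ is self-averaging, by Lemmas 5(b) and 6.

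**Non-series networks.** Form the parallel composition of the following independent ingredients:

- one edge between the poles, present with probability $1/2$;
- a Poisson$(S)$ number of paths, each of length $k\ge2$ with probability proportional to $q^k$;
- a Poisson$(H)$ number of copies of $\mathsf O$.

Condition on the collection being neither empty nor just one path of the second kind. Call the result $A$, and declare every edge a slot except the edge between the poles. The total length of the paths of the second kind is light, by Lemma 3(d). So $A$ is self-averaging, by Lemma 5(b) and (a). It is never a single slot edge.

By the decomposition and the Boltzmann rules, the Boltzmann non-series network $\mathsf K$ satisfies
$$\mathsf K\overset d=A[\mathsf K_1,\dots,\mathsf K_\xi].$$
Here we have split $\mathsf K$ into its parallel components. We have then split each series component, and each network substituted into a 3-connected graph, into its non-series factors. The law of $\mathsf K$ is invariant under exchanging the poles. By the edge case of Lemma 7, $\mathsf K$ is self-averaging.

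**Blocks.** The network $\mathsf D$ is a series composition of a geometric number of independent copies of $\mathsf K$. Its completion is therefore self-averaging, by Lemma 5(b). By (7) and Lemma 5(a), so is $\mathsf B$.

**Connected graphs.** Glue a Poisson$(B(x))$ number of independent copies of $\mathsf B$ at a common root, and declare all other vertices slots. This frame $A'$ is self-averaging, by Lemma 5(b). The block decomposition gives
$$\mathsf R\overset d=A'[\mathsf R_1,\dots,\mathsf R_\xi].$$
By the vertex case of Lemma 7, $\mathsf R$ is self-averaging.

**Conditioning on the size.** Let $F$ be tame, and write $F(\mathsf R)=c_Fv(\mathsf R)+\mathbf o(v(\mathsf R))$. Given $v(\mathsf R)=n$, the graph underlying $\mathsf R$ is distributed as $P_n$. Hence
$$\mathbb P(|F(P_n)-c_Fn|>\varepsilon n)=\frac{\mathbb P\big(v(\mathsf R)=n,\ |F(\mathsf R)-c_Fn|>\varepsilon n\big)}{r_n\rho^n/x}.$$
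The numerator decays exponentially, by Lemma 3(a). The denominator is $e^{-o(n)}$, by (6). This proves Theorem 2. ∎

## 6. Proof of Theorem 1

**Neighbourhood counts are tame.** The *$r$-type* of a vertex $u$ of $G$ is the isomorphism class of the induced ball of radius $r$ rooted at $u$, with each vertex labelled by its degree in $G$. Let $F_\kappa(G)$ count the vertices of $r$-type $\kappa$. This parameter is additive.

Let $\Delta$ be the largest label in $\kappa$. In any graph, a given vertex lies in at most $1+\Delta+\dots+\Delta^r$ balls of type $\kappa$. Indeed, the centre of such a ball is reached from that vertex by a path of length at most $r$ whose vertices all have degree at most $\Delta$.

Identifying two vertices does not change a labelled ball that avoids both. Undoing the identification does not change a labelled ball that avoids the merged vertex. So an identification destroys and creates only a bounded number of balls of type $\kappa$, and $F_\kappa$ is tame.

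By Theorem 2, $F_\kappa(P_n)/n$ is exponentially concentrated around a constant $\pi_r(\kappa)$. Taking expectations,
$$\mathbb P(u_n\text{ has }r\text{-type }\kappa)\to\pi_r(\kappa).\tag{8}$$
It remains to show that no mass escapes in this limit.

**The degree has bounded second moment.** Counting connected planar graphs on $n+1$ vertices with a marked leaf gives
$$\mathbb P(\deg u_{n+1}=1)=\frac{na_n}{a_{n+1}}=\frac{r_n}{r_{n+1}}.$$
This ratio converges by (8), and by (6) its limit is $\rho>0$.

Fix an embedding of each connected planar graph on $\{1,\dots,n\}$. Choose a vertex $u$, of degree $d$ say, and one of the $d(d-1)$ nonempty proper cyclic intervals of its edges. Move the edges of this interval from $u$ to a new vertex $n+1$. Then join a new vertex $n+2$ to both $u$ and $n+1$.

The result is a connected planar graph, and it determines the original graph, the vertex $u$ and the interval. In it, $n+2$ has degree two and is adjacent to $n+1$. By symmetry of the labels, at most $2a_{n+2}/(n+1)$ graphs have this property. Therefore
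$$\mathbb E[\deg u_n(\deg u_n-1)]\le\frac{2a_{n+2}}{n(n+1)a_n}=\frac{2r_{n+2}}{r_n}\le C.\tag{9}$$

**Tightness.** Let $V_j$ be the set of vertices of $P_n$ within distance $j$ of a vertex of degree greater than $\Delta$, and put $q_j=\mathbb P(u_n\in V_j)$. By (9), $q_0\le C/\Delta^2$. Since $|V_{j+1}|\le\sum_{u\in V_j}(1+\deg u)$, the Cauchy–Schwarz inequality and (9) give
$$q_{j+1}\le\mathbb E\big[(1+\deg u_n)\mathbf 1_{\{u_n\in V_j\}}\big]\le C\sqrt{q_j}.$$
Thus, for fixed $r$, we have $q_r\to0$ as $\Delta\to\infty$, uniformly in $n$. Only finitely many $r$-types have all labels at most $\Delta$. So each $\pi_r$ is a probability distribution, and (8) holds in total variation.

**The limit.** The $(r+1)$-type determines the $r$-type, so the laws $\pi_r$ are consistent. By Kolmogorov's extension theorem, they define a random rooted, connected, locally finite graph $\hat P$. It is planar because all its balls are. It is infinite because, for $n>r$, every ball of radius $r$ in $P_n$ has more than $r$ vertices.

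Finally, fix $\varepsilon>0$. Choose $r$ with $1/(1+r)<\varepsilon$, and a finite set $\mathcal K$ of $r$-types with $\pi_r(\mathcal K)>1-\varepsilon/2$. The total variation distance between $\pi_r$ and the law of the $r$-type under $\mu_n$ is
$$\sum_\kappa\Big(\pi_r(\kappa)-\frac{F_\kappa(P_n)}n\Big)_+\le\frac\varepsilon2+\sum_{\kappa\in\mathcal K}\Big|\pi_r(\kappa)-\frac{F_\kappa(P_n)}n\Big|.$$
By Theorem 2, this is at most $\varepsilon$ outside an event of exponentially small probability. In that case, $\mu_n$ and $\mathcal L(\hat P)$ can be coupled so that the balls of radius $r$ agree with probability at least $1-\varepsilon$. Hence $d_{\rm P}(\mu_n,\mathcal L(\hat P))\le\varepsilon$, which proves Theorem 1. ∎
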